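\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cq}{\mathbb{Q}}
\newcommand{\rgen}{{\dot r}_{\mathit{gen}}}
\newcommand{\norm}{\mathit{norm}}
\newcommand{\Succ}{\mathit{succ}}
\newcommand{\Coll}{\mathit{Coll}(\gw,<\kappa)}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Games for all simple norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ZFC, every tree creature forcing $\cq_1$ given by a simple norm has an integer game attached to it. The payoff is Borel for monotone norms and coanalytic in general, and the latter bound is optimal.
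\end{abstract}

\section{Introduction}

Following Shelah and Zapletal \cite{SZ}, an integer game is \emph{attached} to a forcing $P$ if there are a set $D\subset\gw^\gw$, a Borel set $C\subset\gw^\gw$ and a Borel map $f:C\to\R$ with these properties:
\begin{enumerate}
\item the sets $A\subset\R$ for which the second player wins the game with payoff $D\cup f^{-1}A$ form a $\sigma$-ideal $J$;
\item an analytic set outside $J$ has a Borel subset outside $J$;
\item $P$ is forcing equivalent to $P_J$, the poset of $J$-positive Borel sets.
\end{enumerate}
We call the game Borel, analytic or coanalytic according to the complexity of $D$. Only Borel games are considered in \cite{SZ}.

A \emph{simple norm} is a Borel function assigning a real $\norm(t,X)\geq0$ to each node $t\in\gw^{<\gw}$ and each set $X$ of one-step extensions of $t$. It is \emph{monotone} if $\emptyset\ne X\subset Y$ implies $\norm(t,X)\leq\norm(t,Y)$. The forcing $\cq_1$ consists of the nonempty trees $T$ without terminal nodes such that $\norm(x\res k,\Succ_T(x\res k))\to\infty$ for all $x\in[T]$, ordered by inclusion. It has \emph{continuous reading of names} if, given open dense sets $O_n$ for $n\in\gw$, every condition has an extension $S$ for which all the trees $\{t\in S:S\res t\notin O_n\}$ are wellfounded.

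Let $I_1$ be the family of sets with a coanalytic superset that contains no $[T]$, $T\in\cq_1$. The main result of \cite{SZ} uses large cardinals. It says that continuous reading of names makes $I_1$ a $\sigma$-ideal, in which case $\cq_1$ is proper and a certain game $G_1$ is attached to it. Some very familiar forcings are left out.

\begin{example}
Let $\norm(t,X)=|t|$ if $X$ contains all one-step extensions of $t$, and let the norm be $0$ otherwise. This gives Cohen forcing. Replacing ``all'' by ``all but finitely many'' gives the tree version of Hechler forcing. Both norms are monotone. In both cases the set of reals with infinitely many even values belongs to $I_1$, and so does its complement.
\end{example}

We remove both the large cardinals and the reading of names.

\begin{theorem}\label{main}
The following hold in ZFC.
\begin{enumerate}
\item For every simple norm, a coanalytic game is attached to $\cq_1$. Its ideal is $\sigma$-generated by $G_\delta$ sets.
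\item If the norm is monotone, or if $\cq_1$ has continuous reading of names, then a Borel game is attached to $\cq_1$.
\item $\cq_1$ has continuous reading of names if and only if $I_1$ is a $\sigma$-ideal, if and only if $I_1$ is closed under finite unions.
\item There is a simple norm for which $\cq_1$ is proper but has no analytic game, and in particular no Borel game, attached to it.
\end{enumerate}
\end{theorem}

Section 2 sets up the ideal and a fusion lemma. The first three items are proved in Section 3 and the last in Section 4. In Section 5 we obtain both Solovay model dichotomies of \cite{SZ} for every simple norm, from one inaccessible cardinal. We do not characterize the norms that admit a Borel game.

Here is the relation to earlier work. Properness of tree creature forcings, by fusion along antichains that need not be fronts, goes back to Ros\l anowski and Shelah \cite[Section 2.3]{RS}. We reprove it in the form we need. Despite a remark in \cite{SZ}, it holds for all simple norms. Dichotomies for Laver forcing and its filter versions are in \cite{GRSS,Mi,Kh}, and many other ideals are analyzed by games in \cite{Z}. Schilhan \cite{Sc} has recently derived dichotomies for all provably $\mathbf\Delta^1_2$ on $\mathbf\Sigma^1_1$ ideals with a property he calls universality. He also constructs an ideal, $\sigma$-generated by $G_\delta$ sets and with proper quotient, that is not $\mathbf\Delta^1_2$ on $\mathbf\Sigma^1_1$. The point of item (4) is that such an obstruction occurs among the forcings $\cq_1$, for every presentation of the forcing, while the dichotomies survive. Our coding is modelled on Sabok's theorem that Ramsey positivity is $\mathbf\Sigma^1_2$-complete \cite{Sa}.

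We fix a simple norm with $\cq_1\neq\emptyset$. Passing to $\min(|t|,\lfloor\norm(t,X)\rfloor)$ does not change the forcing and preserves monotonicity, so we assume that $\norm(t,X)$ is an integer not exceeding $|t|$. We identify $\R$ with $\gw^\gw$. The tree $T\res t$ consists of the nodes of $T$ comparable with $t$, and $\rgen$ names the generic real. Borel and coanalytic sets are reinterpreted in extensions by their codes. Standard descriptive set theory is taken from \cite{Ke}.

\section{The $\cq_1$ forcing}

An \emph{$n$-condition with root $t$} is a condition $T=T\res t$ containing $t$ such that $\norm(s,\Succ_T(s))\geq n$ for all $s\in T$ extending $t$, including $s=t$. Given $T$ and $n$, each node of $T$ extends to arbitrarily long nodes $t$ for which $T\res t$ is an $n$-condition with root $t$. Otherwise some branch would carry infinitely many norms below $n$.

Since $T\res t\Vdash t\subset\rgen$, for any tree $U$ we have
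\[T\Vdash\rgen\in[U]\quad\text{if and only if}\quad T\subset U.\]
In particular, the Boolean value of $\rgen\in[T]$ is $T$.

\begin{definition}
A Borel set $B$ is \emph{null} if every condition forces $\rgen\notin B$. The ideal $I$ consists of the sets covered by countably many null $G_\delta$ sets. For $Z\subset S\in\cq_1$ put
\[[S,Z]=\{x\in[S]:x\res k\in Z\text{ for infinitely many }k\}.\]
The pair $(S,Z)$ is a \emph{marked condition} if $S\Vdash\rgen\in[S,Z]$.
\end{definition}

By $\mathbf\Pi^1_1$ absoluteness, Borel sets in $I$ are null, and a null set contains no $[T]$ with $T\in\cq_1$. By the displayed equivalence, a closed set that contains no such $[T]$ is null. If $(S,Z)$ is marked, then $[S,Z]$ is a $G_\delta$ set outside $I$.

\begin{lemma}\label{fusion}
Suppose that for each $n$ we have a set of \emph{states} of level $n$. To each state $a$ of level $n$ are assigned an $n$-condition $S_a$ with root $t_a$, and a set of \emph{children}. These are states $b$ of level $n+1$ with $t_b\supsetneq t_a$. Assume that every condition below $S_a$ contains $t_b$ for some child $b$ of $a$.

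Then for every state $a_0$ of level $0$ there is a marked condition $(S,Z)$ with the following property. For each $x\in[S,Z]$ there is a sequence $a_0,a_1,\dots$, each term a child of the previous one, with $t_{a_n}\subset x$ for all $n$. If $S_b\subset S_a$ whenever $b$ is a child of $a$, then also $S\res t_{a_n}\subset S_{a_n}$.
\end{lemma}

\begin{proof}
We define antichains $Z_n$ and states $a(t)$ for $t\in Z_n$. Let $Z_0=\{t_{a_0}\}$ and $a(t_{a_0})=a_0$. For $t\in Z_n$, let $Y_t$ be the set of minimal nodes among those nodes of $S_{a(t)}$ that are roots of children of $a(t)$. For $s\in Y_t$ choose such a child $a(s)$ with root $s$. Put $Z_{n+1}=\bigcup_{t\in Z_n}Y_t$ and $Z=\bigcup_nZ_n$.

Let $S$ consist of the initial segments of $t_{a_0}$ together with, for each $t\in Z$, the nodes of $S_{a(t)}$ that extend $t$ and do not properly extend a node of $Y_t$. If $t$ is the longest initial segment of $u\in S$ lying in $Z$, then $\Succ_S(u)=\Succ_{S_{a(t)}}(u)$. So along a branch meeting every $Z_n$, the norms are at least $n$ once $Z_n$ is reached. Any other branch has a last initial segment $t\in Z$, and from there on it has the same norms as in $S_{a(t)}$. Hence $S\in\cq_1$.

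The branches whose last initial segment in $Z$ is $t$ form a closed subset of $[S_{a(t)}]$ that avoids the roots of all children of $a(t)$. This set contains no $[T]$, so it is null. Thus $(S,Z)$ is marked. The remaining assertions hold with $a_n=a(t)$, where $t\in Z_n$ is an initial segment of $x$.
\end{proof}

\begin{lemma}\label{proper}
Let $M$ be a countable elementary submodel of a large structure, containing the norm, a condition $T$ and open dense sets $O_n$ for $n\in\gw$. There is a marked condition $(S,Z)$ with $S\subset T$ such that, for each $n$, every $x\in[S,Z]$ has an initial segment $t$ with $S\res t$ below an element of $O_n\cap M$. Consequently $\cq_1$ is proper.
\end{lemma}

\begin{proof}
The states of level $n$ are the pairs $(R,t)\in M$ where $R\in O_n$ is an $n$-condition below $T$ with root $t$. The children of $(R,t)$ are the states $(R',t')$ of the next level with $R'\subset R$ and $t'\supsetneq t$. Any condition below $R$ extends to an $(n+1)$-condition in $O_{n+1}$ with some root $t'\supsetneq t$. By elementarity, $t'$ is the root of a child. So Lemma~\ref{fusion} applies. If the $O_n$ list all open dense sets in $M$, then $S$ is a master condition for $M$.
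\end{proof}

\section{The games}

Our two games share a format. There is a countable set of \emph{items}, and a \emph{position} is a finite sequence of items. Each position has a nonempty family of nonempty sets of items, called \emph{offers}. There is also a set $W$ of infinite sequences of items.

Play starts at the empty position. In each stage Adam lists items one at a time, with repetitions allowed. After each item Eve either waits or accepts it. An accepted item is appended to the position and ends the stage. If Eve waits forever in some stage, Adam wins exactly when the items listed in that stage form an offer. Otherwise he wins exactly when the sequence of accepted items is in $W$.

An \emph{Adam tree} is a nonempty tree of positions, with all branches in $W$, in which the items that may follow a given position form an offer. An \emph{Eve tree} is a nonempty tree of positions, with no branch in $W$, in which the items that may follow a given position meet every offer at that position.

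\begin{lemma}\label{trees}
Adam has a winning strategy if and only if there is an Adam tree, and likewise for Eve. If $W$ is Borel, the game is determined, whatever the complexity of the offers.
\end{lemma}

\begin{proof}
Given a tree, Adam lists the items it allows, and Eve accepts the first listed item that it allows.

Given a winning strategy, build the tree recursively, attaching to each position one partial run that follows the strategy and produces that position. For Adam, allow the items he lists if Eve waits forever after this run. For Eve, allow the items she accepts after some finite list. These meet every offer, since otherwise Adam wins by listing that offer. In both cases extend the attached run in one chosen way for each allowed item. Every branch then comes from a run of the strategy.

Finally, consider the variant in which Adam plays an offer in a single move and Eve picks an element of it. For Borel $W$ it is determined, by Martin's theorem for arbitrary sets of moves \cite[20.5]{Ke}. The same construction turns a winning strategy in the variant into a tree.
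\end{proof}

In both games the first coordinate $i$ of an item is the next digit of a real. So a position $p$ determines a node $t_p$, and an infinite sequence of items determines an \emph{outcome} $x\in\gw^\gw$.

\begin{definition}
In the game $G_1(A)$ the items are pairs $(i,m)\in\gw^2$. The offers at $p$ are the sets $\{(i,m):t_p\cat i\in X\}$, where $X\neq\emptyset$ and $m\leq\norm(t_p,X)$ are fixed. A sequence of items $(i_k,m_k)$ is in $W$ if $m_k\to\infty$ and its outcome is in $A$.
\end{definition}

This is the game of \cite{SZ}, up to an opening move and a strict inequality, neither of which affects who wins. It is a Borel game. Eve's strategies in it can be stripped of all memory; compare the positional determinacy results of \cite{GW}.

\begin{definition}
Let $X$ be a set of one-step extensions of $t$. A function $c:X\to\gw$ is a \emph{gauge on $X$} if every nonempty $Y\subset X$ has an element $s$ with $c(s)\geq\norm(t,Y)$. A \emph{gauge} is a function on nonempty nodes that is a gauge on the set of one-step extensions of each node. For a gauge $c$ let $N_c=\{x:\liminf_kc(x\res k)<\infty\}$.
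\end{definition}

The constant function $|t|$ is a gauge on $X$, and restrictions of gauges are gauges. Choosing one successor at a time, we also get:
\begin{itemize}
\item[$(*)$] If $R\in\cq_1$ and $c$ is a gauge on $\Succ_R(t)$ for every $t\in R$, then $c$ tends to infinity along some branch of $R$.
\end{itemize}

\begin{lemma}\label{gauge}
Adam wins $G_1(A)$ if and only if $[T]\subset A$ for some $T\in\cq_1$. Eve wins if and only if $A\subset N_c$ for some gauge $c$. Hence a Borel set containing no $[T]$ is contained in some $N_c$.
\end{lemma}

\begin{proof}
The nodes of an Adam tree form a condition $T$ with $[T]\subset A$, and such a condition yields an Adam tree. If $A\subset N_c$, Eve wins by accepting $(i,m)$ at the node $t$ whenever $m\leq c(t\cat i)$.

Let $E$ be an Eve tree. Define positions $p_t\in E$ by recursion, starting with $p_\emptyset=\emptyset$. For $s=t\cat i$, let $c(s)$ be the largest $m\leq|t|$ with $p_t\cat(i,m)\in E$. It exists because $\{(i,0)\}$ is an offer. Put $p_s=p_t\cat(i,c(s))$. Since $E$ meets the offer given by $Y$ and $m=\norm(t,Y)$, the function $c$ is a gauge. For $x\in A$ the branch $\bigcup_kp_{x\res k}$ of $E$ is not in $W$, so $x\in N_c$. The last assertion follows from Lemma~\ref{trees}.
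\end{proof}

The game $G_1$ asks Adam to control every branch of a condition. In the new game he has to control only the branches with infinitely many marks, but he must certify by a gauge that the others are negligible. We define it at once in unfolded form.

\begin{definition}
Let $F\subset\gw^\gw\times\gw^\gw$. In the game $H(F)$ the items are quadruples $(i,m,d,e)\in\gw^4$, and an item is \emph{marked} if $e>0$. The offers at $p$ are the sets
\[\{(i,m,c(t_p\cat i),e):t_p\cat i\in X\},\]
where $X\ne\emptyset$, $m\leq\norm(t_p,X)$, a gauge $c$ on $X$, and $e\in\gw$ are fixed. A sequence of items $(i_k,m_k,d_k,e_k)$ with outcome $x$ is in $W$ if $m_k\to\infty$ and one of the following holds:
\begin{enumerate}
\item finitely many items are marked and $\liminf_kd_k<\infty$;
\item infinitely many items are marked and $(x,y)\in F$, where $y$ lists the numbers $e_k-1$ of the marked items in order.
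\end{enumerate}
For $A\subset\gw^\gw$ we write $H(A)$ for $H(A\times\gw^\gw)$.
\end{definition}

\begin{lemma}\label{key}
Let $F$ be arbitrary and let $A$ be its projection to the first coordinate.
\begin{enumerate}
\item If Adam wins $H(F)$, then $[S,Z]\subset A$ for some marked condition $(S,Z)$.
\item If Eve wins $H(F)$, then $A\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an Adam tree, a position is determined by its node. These nodes form a condition $S$, and his gauges combine to one function $c$. Let $Z$ be the set of nodes at which his offer is marked. Then $[S,Z]\subset A$. For each $j$, consider the closed set of $x\in[S]$ with $x\res k\notin Z$ for all $k\geq j$. The function $c$ does not tend to infinity along any such $x$. By $(*)$ this set contains no $[R]$, so it is null. Hence $(S,Z)$ is marked.

For the second item fix an Eve tree $E$. For $p\in E$ and $n\in\gw$, let $T_{p,n}$ be the set of initial segments of the nodes $t_q$, where $q\in E$ is obtained from $p$ by appending zero or more unmarked items with $m\geq n$.

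\begin{claim}\label{reach}
If $S$ is an $n$-condition with root $t_p$, then $S\cap T_{p,n}$ contains a condition.
\end{claim}

Otherwise Lemma~\ref{gauge} gives a gauge $c$ with $[S]\cap[T_{p,n}]\subset N_c$. Starting from $p$, at each node $t$ consider the unmarked offer given by $X=\Succ_S(t)$, $m=\norm(t,X)$ and $c\res X$, and follow an item of it that $E$ allows. This produces a branch of $E$ with $m_k\to\infty$ and with finitely many marks. Its outcome lies in $[S]\cap[T_{p,n}]$, so $\liminf_kd_k<\infty$. The branch is therefore in $W$, a contradiction. The claim is proved.

Call $q\in E$ an \emph{$(n,j)$-extension} of $p$ if it is obtained from $p$ by appending items with $m\geq n$, of which the last has $e=j+1$ and the others are unmarked. Put
\[K_{p,n,j}=[T_{p,n}]\setminus\bigcup\{[T_{q,n+1}]:q\text{ is an }(n,j)\text{-extension of }p\}.\]
There are countably many positions, so this is a $G_\delta$ set.

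\begin{claim}
$K_{p,n,j}$ is null.
\end{claim}

Suppose that $S\Vdash\rgen\in K_{p,n,j}$. Then $S\subset T_{p,n}$. Choose $s\in S$ extending $t_p$ such that $S\res s$ is an $(n+1)$-condition with root $s$. There is $p'\in E$ with $t_{p'}=s$, obtained from $p$ by appending unmarked items with $m\geq n$. At $p'$ consider the offer given by $X=\Succ_S(s)$, $m=\norm(s,X)$, the constant gauge $|s|$, and $e=j+1$. The tree $E$ allows one of its items, which gives an $(n,j)$-extension $q$ of $p$ with $t_q\in S$. Claim~\ref{reach}, applied to $q$, $n+1$ and $S\res t_q$, gives a condition $R\subset S\cap T_{q,n+1}$. It forces $\rgen\notin K_{p,n,j}$, a contradiction. The claim is proved.

Now let $x$ avoid all the sets $K_{p,n,j}$, and let $y$ be any real. Each singleton $\{(i,0,|t|,0)\}$ is an offer at a position with node $t$, so $T_{\emptyset,0}=\gw^{<\gw}$. Starting with $p_0=\emptyset$, we can therefore choose positions $p_n$ such that $x\in[T_{p_n,n}]$ and $p_{n+1}$ is an $(n,y(n))$-extension of $p_n$. Their union is a branch of $E$ with $m_k\to\infty$ and infinitely many marks, and it produces the pair $(x,y)$. So $(x,y)\notin F$. This shows that $A\subset\bigcup_{p,n,j}K_{p,n,j}$.
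\end{proof}

\begin{theorem}\label{attached}
For every simple norm:
\begin{enumerate}
\item every analytic set either belongs to $I$ or contains $[S,Z]$ for some marked condition $(S,Z)$;
\item for every set $A$, Eve wins $H(A)$ if and only if $A\in I$;
\item $H$ is a coanalytic game attached to $\cq_1$, and it is Borel if the norm is monotone.
\end{enumerate}
\end{theorem}

\begin{proof}
An analytic set is the projection of a closed set $F$, and $H(F)$ is determined by Lemma~\ref{trees}. So (1) follows from Lemma~\ref{key}. In particular, a Borel set is in $I$ if and only if it is null.

One direction of (2) is Lemma~\ref{key}(2). If $A\in I$, take a null Borel set $B\supset A$. Adam does not win $H(B)$, by Lemma~\ref{key}(1). So Eve wins $H(B)$, and hence $H(A)$.

The map sending a Borel set $B$ to the Boolean value of $\rgen\in B$ is now a dense embedding of $P_I$ into the completion of $\cq_1$. Let $C$ be the set of runs in which all stages end, $m_k\to\infty$, and infinitely many accepted items are marked. Let $f$ give the outcome. Let $D$ be the set of runs outside $C$ that Adam wins. The only clause in the definition of $D$ that may fail to be Borel is ``$c$ is a gauge on $X$'', which is coanalytic. For a monotone norm it is equivalent to the Borel statement that, for every $m$, the set $\{s\in X:c(s)\leq m\}$ is empty or has norm at most $m$.
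\end{proof}

The last argument works whenever $\max\{\norm(t,Y):\emptyset\neq Y\subset X\}$ is a Borel function of $X$. For example, it covers all norms that vanish on infinite sets, monotone or not.

The next theorem identifies the scope of the older game, and completes the proof of Theorem~\ref{main}(1--3).

\begin{theorem}
The following are equivalent:
\begin{enumerate}
\item $\cq_1$ has continuous reading of names;
\item every $I$-positive Borel set contains $[T]$ for some $T\in\cq_1$;
\item $I_1$ is a $\sigma$-ideal;
\item $I_1$ is closed under finite unions;
\item for every set $A$, Eve wins $G_1(A)$ if and only if $A\in I$.
\end{enumerate}
When they hold, the Borel game $G_1$ is attached to $\cq_1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{attached}(1), it suffices to check (2) for the sets $[S,Z]$ with $(S,Z)$ marked.

$(1)\Rightarrow(2)$. Let $O_n$ consist of the conditions that are incompatible with $S$, or all of whose branches have at least $n$ initial segments in $Z$. These sets are open dense. Applying (1) below $S$ gives $T$ with $[T]\subset[S,Z]$.

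$(2)\Rightarrow(1)$. Given $T$ and the sets $O_n$, take $(S,Z)$ from Lemma~\ref{proper} and a condition $R$ with $[R]\subset[S,Z]$. For each $n$, every branch of $R$ has an initial segment $t$ with $R\res t\in O_n$.

$(2)\Rightarrow(3)$. Let $B_n$ be coanalytic sets with $[T]\subset\bigcup_nB_n$. This inclusion is a $\mathbf\Pi^1_1$ statement, so $T\Vdash\rgen\in\bigcup_nB_n$. As $\gw_1$ is preserved, for some $n$ and some $\xi<\gw_1$ a condition forces $\rgen$ into the $\xi$-th constituent of $B_n$. This is a Borel subset of $B_n$ that is not null, so it contains some $[R]$. Hence a countable union of coanalytic sets containing no $[R]$ contains no $[T]$.

$(3)\Rightarrow(4)$ is trivial. For $(4)\Rightarrow(2)$, note that $[S]\setminus[S,Z]$ is a Borel set containing no $[R]$, so it is in $I_1$. Since $[S]\notin I_1$, the Borel set $[S,Z]$ is not in $I_1$, and so it contains some $[T]$.

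$(2)\Leftrightarrow(5)$. By $(*)$, no $N_c$ contains a set $[T]$, so under (2) every $N_c$ is in $I$. Each set in $I$ has a Borel superset containing no $[T]$. Thus Lemma~\ref{gauge} gives (5). Conversely, if a Borel set $B$ contains no $[T]$, then Eve wins $G_1(B)$, and (5) gives $B\in I$.

The final assertion follows from (5) and Theorem~\ref{attached}.
\end{proof}

\section{A forcing with no Borel game}

To prove Theorem~\ref{main}(4), identify the one-step extensions of each node with the finite subsets of $\gw$. Let
\[\norm(t,X)=\begin{cases}|t|&\text{if }X=[b]^{<\gw}\text{ for some infinite }b\subset\gw,\\0&\text{otherwise.}\end{cases}\]
This norm is Borel and the full tree is a condition. The forcing is proper by Lemma~\ref{proper}. Fix a $\mathbf\Sigma^1_2$ set $\Lambda\subset2^\gw$ that is not $\mathbf\Pi^1_2$.

\begin{lemma}\label{hard}
For every $1$-condition $T$ there is a Borel set in $2^\gw\times[T]$ whose section $B_z$ is null if and only if $z\notin\Lambda$.
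\end{lemma}

\begin{proof}
Choose a nonempty tree $U$ on $2\times2\times\gw$ such that
\[z\in\Lambda\iff\exists\alpha\in2^\gw\ \forall\beta\in\gw^\gw\ (z,\alpha,\beta)\notin[U].\]
List $2^{<\gw}$ as $w_0,w_1,\dots$ in order of length. Call a set $\{j_0<\dots<j_k\}$ \emph{$z$-bad} if $w_{j_0}\subsetneq\dots\subsetneq w_{j_k}$ and there is no $v\in\gw^k$ with $v(l)\leq j_l$ for all $l<k$ and $(z\res k,w_{j_k}\res k,v)\in U$. The empty set and singletons are not bad.

\begin{claim}
If $z\in\Lambda$, there is an infinite $a\subset\gw$ all of whose infinite subsets have a $z$-bad subset. If $z\notin\Lambda$, every infinite $a\subset\gw$ has an infinite subset with no $z$-bad subset.
\end{claim}

If $\alpha$ witnesses $z\in\Lambda$, let $a=\{j:w_j\subset\alpha\}$. If an infinite subset of $a$ had no bad initial segment, K\"onig's lemma would give $\beta$ with $(z,\alpha,\beta)\in[U]$.

Let $z\notin\Lambda$. By Ramsey's theorem we may assume that $\{w_j:j\in a\}$ is an antichain or a chain. In the first case $a$ has no bad subset. In the second, let $\alpha$ be the union of the chain and choose $\beta$ with $(z,\alpha,\beta)\in[U]$. Thin $a$ out to $\{j_0<j_1<\dots\}$ with $j_l\geq\beta(l)$ for all $l$. The initial segments of $\beta$ then witness that no finite subset is bad. The claim is proved.

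For $t\in T$ extending the root, write $\Succ_T(t)=[b_t]^{<\gw}$. Call a successor of $t$ $z$-bad if it is the image of a $z$-bad set under the increasing enumeration of $b_t$. Let $B_z$ be the set of $x\in[T]$ with infinitely many $z$-bad initial segments. The relation $x\in B_z$ is Borel.

If $z\in\Lambda$, form $S\subset T$ by shrinking each $b_t$ to the image of the set $a$ from the claim. In any condition below $S$, every node of positive norm extending the root has a bad successor. So $S\Vdash\rgen\in B_z$.

If $z\notin\Lambda$, the claim lets us thin out any $1$-condition below $T$, node by node, to a condition with no bad nodes beyond its root. So $T\Vdash\rgen\notin B_z$, and $B_z$ is null because $B_z\subset[T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Suppose that $C,D,f$ define a game attached to $\cq_1$, with $D$ analytic and with ideal $J$. For a Borel set $E\subset2^\gw\times\R$, the set $\{z:E_z\in J\}$ is $\mathbf\Sigma^1_2$. Indeed, $E_z\in J$ says that there is a strategy all of whose runs avoid the analytic set $D\cup f^{-1}E_z$.

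Identify the completions of $P_J$ and $\cq_1$. (It is enough that they are isomorphic below some conditions.) We use two facts from \cite[Sections 2.1 and 2.3]{Z}. First, $P_J$ adds a point $\dot y$ such that the Boolean value of $\dot y\in B$ is $B$ for every $J$-positive Borel set $B$, and is $0$ for Borel sets in $J$. Second, when $P_J$ is proper, every name for a real is densely often forced to be the image of $\dot y$ under a ground model Borel function.

So there are $B\in P_J$ and a Borel map $g:B\to\gw^\gw$ with $B\Vdash\rgen=g(\dot y)$. Choose a $1$-condition $T$ below $B$, and take the sets $B_z\subset[T]$ of Lemma~\ref{hard}. The value of $\rgen\in B_z$ lies below $T$, hence below $B$, so it equals the value of $\dot y\in g^{-1}B_z$. Therefore
\[z\notin\Lambda\iff B_z\text{ is null}\iff g^{-1}B_z\in J.\]
This makes $\Lambda$ a $\mathbf\Pi^1_2$ set, a contradiction.
\end{proof}

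\section{The dichotomies}

Return to an arbitrary simple norm. By Lemma~\ref{key}, whenever $H(A)$ is determined, $A$ has either an $I$-positive $G_\delta$ subset or a $G_{\delta\sigma}$ superset in $I$. For example, under projective determinacy this holds for all projective sets. In the Solovay model no determinacy hypothesis is needed. The following lemma replaces the argument of \cite{SZ} that uses a measurable cardinal.

\begin{lemma}\label{names}
Let $P$ be a poset, $p\in P$, and let $\dot r$ be a $P$-name for a real forced to avoid all null $G_\delta$ sets of $V$. In any generic extension in which $\mathcal P(P)^V$ is countable, the set
\[\{\dot r/g:p\in g\subset P,\ g\text{ is }V\text{-generic}\}\]
contains $[S,Z]$ for some marked condition $(S,Z)$.
\end{lemma}

\begin{proof}
Work first in $V$. For $q\in P$ and $n\in\gw$, let $L(q,n)$ be the set of nodes $t$ with the following property: for every open set $U$ with $q\Vdash\dot r\in U$, some $n$-condition with root $t$ forces $\rgen\in U$.

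\begin{claim}\label{often}
$q$ forces that infinitely many initial segments of $\dot r$ lie in $L(q,n)$.
\end{claim}

For each $t\notin L(q,n)$ choose a witness $U_t$, and let $K$ be the intersection of these open sets. Then $q\Vdash\dot r\in K$. It suffices to show that each $G_\delta$ set
\[K_j=\{x\in K:x\res k\notin L(q,n)\text{ for all }k\geq j\}\]
is null. Otherwise some $n$-condition with a root $t$ of length at least $j$ forces $\rgen\in K_j$. Then $t\notin L(q,n)$, and the condition forces $\rgen\in U_t$, contrary to the choice of $U_t$. The claim is proved.

In the extension, list the open dense subsets of $P$ lying in $V$ as $O_n$, $n\in\gw$. The states of level $n$ are the pairs $(q,t)$ with $q\leq p$, $q\in O_n$ and $t\in L(q,n)$. The children of $(q,t)$ are the states $(q',t')$ of the next level with $q'\leq q$ and $t'\supsetneq t$. States of level $0$ exist by the claim.

For a state $(q,t)$ of level $n$, the set $Y$ of roots of its children belongs to $V$. By Claim~\ref{often} and the density of $O_{n+1}$, the condition $q$ forces $\dot r$ into the open set of reals that either do not extend $t$ or extend a node of $Y$. So in $V$ there is an $n$-condition $S_{(q,t)}$ with root $t$ such that every condition below it meets $Y$. This is a $\mathbf\Pi^1_2$ statement about $S_{(q,t)}$ and $Y$, so it remains true in the extension.

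Apply Lemma~\ref{fusion} in the extension. For $x\in[S,Z]$ we get states $(q_n,t_n)$ with $t_n\subset x$, and the $q_n$ generate a $V$-generic filter $g$ containing $p$. If $q_n\Vdash u\subset\dot r$, then the definition of $L(q_l,l)$ shows that $u$ is comparable with $t_l$ for all $l\geq n$. Hence $\dot r/g=x$.
\end{proof}

We recall the notions used in the second dichotomy of \cite{SZ}. Let $0<\alpha<\gw_1$. Consider the game of length $\alpha$ in which, in each round, Adam plays a Borel set in $I$ and Eve answers with a real outside it. A set $A\subset(\gw^\gw)^\alpha$ is \emph{$I^\alpha$-small} if Adam has a strategy that keeps her sequence out of $A$. A nonempty set $B\subset(\gw^\gw)^\alpha$ is \emph{$I$-perfect} if:
\begin{itemize}
\item for $\beta<\alpha$ and $s\in B\res\beta$, the set $\{x:s\cat x\in B\res(\beta+1)\}$ is $I$-positive;
\item for limit $\beta\leq\alpha$, a sequence $s$ of length $\beta$ is in $B\res\beta$ whenever $s\res\gamma\in B\res\gamma$ for all $\gamma<\beta$.
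\end{itemize}
For a Borel $I$-perfect set we require all the sets $B\res\beta$ to be Borel.

\begin{theorem}
Let $\kappa$ be inaccessible and let $G\subset\Coll$ be generic. In $V[G]$, take any simple norm and any $0<\alpha<\gw_1$. Every set $A\subset(\gw^\gw)^\alpha$ in $V(\R)$ is $I^\alpha$-small or has a Borel $I$-perfect subset. In particular, every set of reals in $V(\R)$ is in $I$ or has an $I$-positive Borel subset.
\end{theorem}

\begin{proof}
The iteration argument is that of \cite[Section 4]{SZ}, with Lemma~\ref{names} supplying the successor step. Absorbing a real into the ground model, we may assume that the norm is coded in $V$, that $\alpha$ is countable in $V$, and that $A$ is definable from parameters in $V$.

A Borel set $B$ is not null if and only if there is an Adam tree for $H(B)$, which is a $\mathbf\Sigma^1_2$ statement. So nullness is absolute between $V[G]$ and the intermediate models. Consider the definable strategy by which Adam, after Eve's answers $s$, plays the union of the countably many null $G_\delta$ sets coded in $V[s]$. If it wins, we are done.

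Otherwise some legal sequence of answers is in $A$. By the factorization and homogeneity of the collapse, there are in $V$ a complete Boolean algebra $\B$ of size less than $\kappa$ and a name $\vec r$ for an $\alpha$-sequence of reals with two properties. Each $\vec r(\beta)$ is forced to avoid the null $G_\delta$ sets of $V[\vec r\res\beta]$. And $\vec r/g\in A$ for all $V$-generic $g\subset\B$ in $V[G]$.

Work in $V[G]$, where $\mathcal P(\B)^V$ is countable. Let $Y_\beta$ be the set of values of $\vec r\res\beta$ at $V$-generic filters. Each $s\in Y_\beta$ comes from a unique $V$-generic filter $g_s$ on the complete subalgebra generated by $\vec r\res\beta$, and $V[g_s]=V[s]$. By the Lusin--Souslin theorem, $Y_\beta$ and the map $s\mapsto g_s$ are Borel.

Call $b\in\B$ \emph{$s$-good} if it is compatible with every element of $g_s$. Equivalently, $b$ lies in a $V$-generic filter $g$ with $s\subset\vec r/g$. This is a Borel relation, and an $s$-good element has an $s$-good extension in each open dense set from $V$.

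\begin{claim}
Let $\gamma\leq\beta\leq\alpha$. Let $C\subset Y_\gamma$ be Borel $I$-perfect, and let $f:C\to\B$ be Borel with $f(s)$ $s$-good for all $s\in C$. There is a Borel $I$-perfect set $B\subset Y_\beta$ such that $B\res\gamma=C$ and $f(s\res\gamma)$ is $s$-good for all $s\in B$.
\end{claim}

We use induction on $\beta$, the case $\beta=\gamma$ being trivial. If $B'$ works for $\beta$, put
\[B=\{s\cat x\in Y_{\beta+1}:s\in B'\text{ and }f(s\res\gamma)\text{ is }s\cat x\text{-good}\}.\]
The section of $B$ at each $s\in B'$ is $I$-positive. This is Lemma~\ref{names}, applied over $V[s]$ to the quotient $\B/g_s$, the condition $f(s\res\gamma)$ and the name $\vec r(\beta)$.

For limit $\beta$, choose $\gamma=\beta_0<\beta_1<\dots$ with supremum $\beta$, and list the open dense subsets of $\B$ in $V$ as $O_n$. Start with $B_0=C$ and $f_0=f$. Obtain $B_{n+1}\subset Y_{\beta_{n+1}}$ from $B_n$ and $f_n$ by the induction hypothesis. Let $f_{n+1}(s)$ be the first $s$-good element of $O_n$ below $f_n(s\res\beta_n)$, in a fixed enumeration of $\B$. Let $B$ consist of the sequences $s$ with $s\res\beta_n\in B_n$ for all $n$. Then $B\res\beta_n=B_n$, so $B$ is Borel $I$-perfect.

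For $s\in B$, the conditions $f_n(s\res\beta_n)$ generate a $V$-generic filter $g$ containing $f(s\res\gamma)$. Each digit of $\vec r\res\beta$ is decided by almost all of these conditions, and goodness makes the decision agree with $s$. Hence $s\subset\vec r/g$, which proves the claim.

The case $\gamma=0$, $\beta=\alpha$, with $C=\{\emptyset\}$ and $f(\emptyset)=1$, gives a Borel $I$-perfect subset of $Y_\alpha\subset A$.
\end{proof}

\end{document}
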